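\documentclass[final]{elsarticle}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}

\begin{document}

\begin{frontmatter}

\title{Drawing 2-planar Graphs with Right Angle Crossings\\ and Two Bends per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many bends per edge are needed to combine \emph{2-planarity} with \emph{right angle crossings}. A drawing is 2-planar if no edge has more than two crossings, and it is RAC if its edges are polylines and all crossings are perpendicular. It is known that every 1-planar graph has a 1-planar RAC drawing with one bend per edge. For 2-planar graphs, two bends were known to suffice in the special case of graphs with exactly $5n-10$ edges. We prove that every 2-planar graph has a 2-planar RAC drawing with at most two bends per edge. We then show that this is best possible: there is a 2-planar graph with no 2-planar RAC drawing with one bend per edge. For simple drawings, one bend remains insufficient even if any fixed number of crossings per edge is allowed.
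\end{abstract}

\end{frontmatter}

\section{Introduction}\label{se:introduction}

Crossings cannot be avoided when a non-planar graph is drawn, but one can control how they are distributed and what they look like. Two of the main models of graph drawing beyond planarity address these two aspects (see~\cite{survey} for a survey). In a \emph{$k$-planar drawing}, no edge has more than $k$ crossings. In a \emph{right angle crossing (RAC) drawing}, edges are polylines and any two segments that cross are perpendicular. The second model is supported by experiments in which large crossing angles made drawings easier to read~\cite{HEH}. Since bends also make an edge hard to follow, one looks for RAC drawings with as few bends per edge as possible.

Didimo, Eades, and Liotta~\cite{DEL} proved that three bends per edge suffice for every graph, and that an $n$-vertex graph with a straight-line RAC drawing has at most $4n-10$ edges. With one or two bends the number of edges is still linear~\cite{AFKMT}. It is at most $5.5n-11$ for one bend~\cite{ABFK} and at most $20n-24$ for two~\cite{Toth}, and better bounds hold for simple drawings~\cite{density}. It is therefore natural to ask which of the sparse beyond-planar families can be drawn with fewer than three bends.

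For 1-planar graphs the answer is known. Bekos \emph{et al.}~\cite{BDLMM} showed that each of them has a drawing with one bend per edge that is both 1-planar and RAC. Chaplick \emph{et al.}~\cite{CLWZ} obtained such drawings in polynomial area with two bends. Less is known about 2-planar graphs. They have at most $5n-10$ edges~\cite{PT} and are called \emph{optimal} if they attain this bound, in which case they consist of a plane graph with pentagonal faces and five chords in each face. Di Giacomo \emph{et al.}~\cite{DELMM} used this structure to draw every optimal 2-plane graph, preserving its topology, either with two bends per edge and right angle crossings, or with one bend per edge and crossing angles arbitrarily close to $\pi/2$. Angelini \emph{et al.}~\cite{ABFK} found infinitely many optimal 2-planar graphs for which one bend gives exact right angles. These results do not cover 2-planar graphs in general, where the uncrossed edges need not form a connected subgraph and a cycle of crossing edges may enclose vertices. Bae \emph{et al.}~\cite{gap} asked whether one or two bends suffice for the 1-gap-planar graphs, a family that contains all 2-planar graphs. To our knowledge, this question has been open already for 2-planar graphs.

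\smallskip\noindent{\bf Our Contribution.}
We show that two bends per edge are sufficient, and sometimes necessary, for drawings that are both 2-planar and RAC. More precisely:

\begin{itemize}
\item Every 2-planar graph has a simple 2-planar RAC drawing with at most two bends per edge. Starting from any simple 2-planar drawing, this can be achieved without creating a new pair of crossing edges (Theorem~\ref{th:upper}).

\item There is an optimal 2-plane graph on $53$ vertices that has no topology-preserving RAC drawing with one bend per edge, whichever face is chosen as the outer one (Theorem~\ref{th:optimal}). Thus the one-bend result of~\cite{DELMM} cannot be improved to exact right angles.

\item There is a 2-planar graph with no 2-planar RAC drawing with one bend per edge. Moreover, for every $k\ge 2$ there is a 2-planar graph with no simple $k$-planar RAC drawing with one bend per edge (Theorem~\ref{th:lower}).
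\end{itemize}

The first result answers the two-bend question of~\cite{gap} for 2-planar graphs. We do not settle it for all 1-gap-planar graphs, and our lower bound does not apply to drawings with an unbounded number of crossings per edge.

Section~\ref{se:preliminaries} contains the definitions and the known results that we use. Theorem~\ref{th:upper} is proved in Section~\ref{se:upper}, and Theorems~\ref{th:optimal} and~\ref{th:lower} in Section~\ref{se:lower}. Section~\ref{se:open} lists some open problems.

\section{Preliminaries}\label{se:preliminaries}

Graphs are finite and have no loops or parallel edges. In a \emph{drawing}, on the plane or on the sphere, vertices are distinct points and edges are simple arcs with no vertex in their interior. Two edges share finitely many interior points, each of which is a proper crossing of exactly these two edges. A drawing is \emph{simple} if any two edges have at most one point in common, endpoints included. A graph is \emph{2-planar} if it has a 2-planar drawing, and \emph{2-plane} if such a drawing is given with it. A \emph{$b$-bend RAC drawing} is a drawing in the plane in which every edge is a polyline with at most $b$ bends and every crossing is an interior point of two perpendicular segments.

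The \emph{planarization} of a drawing is obtained by turning each crossing into a vertex of degree four. We call its original vertices \emph{real}, its new vertices \emph{crossings}, and its edges \emph{pieces}. A biconnected graph has at least three vertices. Every face of a biconnected plane graph is bounded by a cycle.

\begin{property}[Pach \emph{et al.}~\cite{PRTT}]\label{pr:simple}
Every 2-planar graph has a simple 2-planar drawing.
\end{property}

We also need Floater's extension of Tutte's barycentric method~\cite{Tutte} to weights that need not be symmetric.

\begin{property}[Floater~\cite{Floater}]\label{pr:floater}
Let $T$ be a plane triangulation without loops or parallel edges, and place its three outer vertices at non-collinear points. For every inner vertex $v$, choose positive weights $\lambda_{vu}$ on its neighbors $u$, with sum $1$. Then there is a unique placement of the inner vertices with $v=\sum_u\lambda_{vu}u$ for every inner vertex $v$. It gives a planar straight-line drawing of $T$ with the same faces, all of which are bounded by non-degenerate triangles.
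\end{property}

Finally, if a simple polygon has interior angle $\theta$ at a corner, its \emph{turn} at that corner is $\pi-\theta$. Every turn is less than $\pi$, and the turns add up to $2\pi$.

\section{Two-bend RAC drawings of 2-planar graphs}\label{se:upper}

The construction makes each edge responsible for at most one crossing. The edge spends both of its bends there, and its middle segment crosses nothing else. We first compute a drawing in which all these middle segments are vertical. We then flatten the drawing, so that all other segments are almost horizontal, and correct the crossings independently of each other. The main task is to find a suitable left-to-right order of the vertices and crossings. It exists once some superfluous crossings have been removed.

Call a simple 2-planar drawing of a graph on the sphere \emph{reduced} if no simple drawing of the same graph has a proper subset of its crossing pairs.

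\begin{lemma}\label{le:reduced}
Let $P$ be the planarization of a reduced drawing of a biconnected graph $G$. Then the following conditions hold:
\begin{enumerate}[label={\bfseries (c\arabic*)}]
\item\label{c1} $P$ has no parallel edges and is biconnected.
\item\label{c2} Let $xa$ and $xy$ be pieces of different edges at a crossing $x$, where $a$ is real. Then exactly one of the two faces incident to $xy$ has $a$ on its boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Two parallel pieces would give two edges with two common points, which is impossible in a simple drawing. Clearly $P$ is connected. Suppose that it has a cut vertex $z$. Then some simple closed curve meets the drawing only in $z$ and has pieces incident to $z$ on both sides. Following these pieces along their edges, we find real vertices strictly on both sides. Since $G$ is biconnected, $z$ must be a crossing. If the curve separates one piece at $z$ from the other three, then $G$ has a bridge, a contradiction. Hence each side contains two consecutive pieces. Mirror the part of the drawing on one side, keeping $z$ fixed. The two edges now touch at $z$ and can be pulled apart. No other crossing is affected, so the drawing was not reduced. This proves~\ref{c1}.

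For~\ref{c2}, the pieces $xa$ and $xy$ are consecutive around $x$, so they lie on a common face $f_1$. Suppose that the other face $f_2$ incident to $xy$ also contains $a$. Then there is a simple closed curve through $f_1$ and $f_2$ that meets the drawing only in $a$ and in an interior point $m$ of $xy$. Let $\Delta$ be the closed disc that it bounds on the side of $y$. Let $e$ be the edge that contains $xy$, and let $m'$ be a point of $e$ close to $x$ on the piece opposite to $xy$.

Erase everything in $\Delta$ except $a$, and erase the part of $e$ between $m$ and $m'$. There is now a thin closed disc $\Delta'$, running alongside the piece $ax$, that meets the remaining drawing only in its two boundary points $a$ and $m'$. Copy the former contents of $\Delta$ into $\Delta'$ by a homeomorphism that fixes $a$ and maps $m$ to $m'$. The result is a drawing of $G$ with the same crossings as before, except that $x$ has disappeared. Again, the drawing was not reduced.
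\end{proof}

Until the end of Lemma~\ref{le:block}, we fix a reduced drawing of a biconnected graph $G$, its planarization $P$, and an arbitrary real vertex $s$.

\medskip\noindent{\bfseries Owners and carriers.}
Consider the graph whose nodes are the edges of $G$ and in which two nodes are adjacent if they cross. It has maximum degree at most two, so its components are paths and cycles. Orient each of them consistently. If the edges $e$ and $g$ cross at $x$ and the orientation is from $e$ to $g$, then $e$ is the \emph{owner} of $x$ and $g$ is the \emph{carrier} of $x$. This is a gap assignment in the sense of~\cite{gap}. Every edge owns at most one crossing and carries at most one crossing.

We define a digraph $D$ whose nodes are the vertices and the faces of $P$:
\begin{itemize}
\item a real vertex has arcs to its neighbors in $P$ and to its incident faces;
\item a face has arcs to all vertices of $P$ on its boundary;
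\item a crossing has arcs only to its two neighbors in $P$ along its carrier.
\end{itemize}
The next lemma shows that the arcs missing at the crossings can be replaced by detours, even after one node has been deleted.

\begin{lemma}\label{le:detour}
Let $z$ be a node of $D$, and let $x,y\ne z$ be vertices of $P$. Then $D-z$ contains a directed path from $x$ to $y$.
\end{lemma}

\begin{proof}
By~\ref{c1}, there is a path from $x$ to $y$ in $P$ that avoids $z$. We may therefore assume that $xy$ is a piece and that $(x,y)$ is not an arc. Thus $x$ is a crossing and $xy$ lies on its owner. We exhibit two directed paths from $x$ to $y$ with no common inner node. One of them avoids $z$.

The carrier of $x$ has at most two crossings, so $x$ has a real neighbor $a$ along it. Let $f_1$ and $f_2$ be the faces incident to $xy$. By~\ref{c2}, we may assume that $a$ lies on $f_1$ and not on $f_2$. The first path is $x,a,f_1,y$.

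For the second path, walk around the boundary cycle of $f_2$, starting at $x$ and moving away from $y$. The walk leaves $x$ along its carrier. Suppose that it leaves a crossing $u$ along the carrier $g$ of $u$ and arrives at another crossing $u'$. Since $g$ carries $u$, it owns $u'$. A face boundary changes edge at every crossing, so the walk leaves $u'$ along the carrier of $u'$. By induction, the walk follows arcs of $D$ until it reaches either $y$ or a real vertex $r\neq y$. In the latter case, continue with $r,f_2,y$. Every inner node of this path is $f_2$ or lies on $f_2$, so it is neither $a$ nor $f_1$.
\end{proof}

Some face $t$ of $P$ contains both $s$ and a real vertex $b\ne s$. Indeed, take a piece $su$. If $u$ is real, let $b=u$. Otherwise, the other edge through $u$ has a piece $ub$ with $b$ real, and this piece is consecutive to $us$ around $u$.

We now order the nodes of $D$ from $s$ to $t$. Such an order is a directed $s$-$t$ numbering in the sense of Cheriyan and Reif~\cite{CR}. Its existence follows from their work and Lemma~\ref{le:detour}; we include a proof for completeness.

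\begin{lemma}\label{le:numbering}
There is a numbering $\sigma$ of the nodes of $D$ by distinct integers in which $s$ is first, $t$ is last, and every other node has an out-neighbor with a smaller number and an out-neighbor with a larger number.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:reach}
\text{for every node $z$, every node of $D-z$ can reach $\{s,t\}\setminus\{z\}$ in $D-z$.}
\end{equation}
A face has an out-neighbor other than $z$, so it suffices to consider the vertices of $P$. By Lemma~\ref{le:detour}, they can reach $s$ if $z\ne s$. If $z=s$, they can reach $b$ and hence $t$.

We number the nodes one at a time, starting with $s$ and leaving $t$ for the end. Let $S$ be the set of numbered nodes. We maintain the invariant that every node of $D-S$ can reach $t$ in $D-S$. By~\eqref{eq:reach}, it holds for $S=\{s\}$.

Suppose that some node other than $t$ is not numbered yet. Call a node outside $S\cup\{t\}$ a \emph{candidate} if it has an arc into $S$. By~\eqref{eq:reach} with $z=t$, a candidate exists. Give the next number to a candidate $v$ whose distance to $t$ in $D-S$ is largest. This node has an out-neighbor in $S$ and, by the invariant, another one that will be numbered later.

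It remains to check the invariant. Suppose that a node $u$ of $D-S-v$ cannot reach $t$ in $D-S-v$. By~\eqref{eq:reach}, there is a path from $u$ to $\{s,t\}$ that avoids $v$, and it must enter $S$ before it meets $t$. The node $v'$ that precedes its first node in $S$ is a candidate, and $v'$ cannot reach $t$ in $D-S-v$ either. Hence every path from $v'$ to $t$ in $D-S$ passes through $v$. So $v'$ is farther from $t$ than $v$, a contradiction.
\end{proof}

\noindent{\bfseries The auxiliary triangulation.}
We turn the drawing of $G$ into a triangulation $T$ in three steps.

\begin{enumerate}[label=(\roman*)]
\item For each crossing $x$, insert two vertices $p_x$ and $q_x$ on the owner of $x$, close to $x$ and on opposite sides of the carrier. Erase the part of the owner between them. What remains of the owner are two \emph{halves}, and at most one of them carries a crossing. Choose the names so that the half ending at $p_x$ carries none. We call $p_x$ and $q_x$ the \emph{copies} of $x$. Every other node of $D$ is its own unique copy.

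\item The drawing is now free of crossings. The former crossing $x$ lies on an edge $\alpha_x\beta_x$, which is either the whole carrier of $x$ or one of its halves. The ends $\alpha_x$ and $\beta_x$ are copies of the two out-neighbors of $x$ in $D$, and different crossings give different edges $\alpha_x\beta_x$. Join both $p_x$ and $q_x$ to both $\alpha_x$ and $\beta_x$ by edges running alongside $\alpha_x\beta_x$. This creates the triangular faces $\alpha_x\beta_xp_x$ and $\alpha_x\beta_xq_x$.

\item The remaining faces correspond to the faces of $P$. The boundary of each arises from the boundary cycle in $P$ by replacing every crossing with its copy on that side of the carrier. Insert each face of $P$ as a vertex into the corresponding face, and join it to all vertices of the boundary.
\end{enumerate}

The triangulation $T$ has no parallel edges. Edges between real vertices are edges of $G$, and step~(iii) is applied to faces bounded by cycles. After step~(ii), the edges at a copy of $x$ lead to the real end of its half, to $\alpha_x$ and $\beta_x$, and, if its half carries a crossing $x'$, to $p_{x'}$ and $q_{x'}$. These vertices are distinct, because the owner and the carrier of $x$ have no common endpoint and cross only once.

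Furthermore, for every arc $(u,v)$ of $D$, each copy of $u$ is adjacent in $T$ to some copy of $v$. This follows from step~(iii) if $u$ or $v$ is a face. It follows from step~(ii) if the piece $uv$ lies on the carrier of $u$ or on the carrier of $v$. In the remaining case $u$ is real, and the piece $uv$ has become an uncrossed edge of $G$ or an uncrossed half.

\begin{lemma}\label{le:block}
For every $\varphi>0$, the graph $G$ has a simple $2$-bend RAC drawing that has the same crossing pairs as the fixed reduced drawing and lies in a cone with apex $s$ and angle at most $\varphi$.
\end{lemma}

\begin{proof}
Extend the numbering $\sigma$ of Lemma~\ref{le:numbering} to $T$ by setting $\sigma(p_x)=\sigma(q_x)=\sigma(x)$. We first draw $T$ with abscissas $\sigma$, by choosing the weights to fit the abscissas as in~\cite{CEGL}.

Take a face $s,t,r$ incident to the edge $st$ as the outer face of $T$. Place its vertices at $(\sigma(s),0)$, $(\sigma(t),0)$, and $(\sigma(r),1)$. Every inner vertex $v$ has a neighbor with a smaller number and a neighbor with a larger number. Hence there are positive weights $\lambda_{vu}$ on all its neighbors, with sum $1$, such that $\sigma(v)=\sum_u\lambda_{vu}\sigma(u)$. Apply Property~\ref{pr:floater}. The equations for the two coordinates are separate, so by uniqueness every vertex $v$ receives abscissa $\sigma(v)$. Let $h(v)$ denote its ordinate.

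Let $x$ be a crossing. The triangles $\alpha_x\beta_xp_x$ and $\alpha_x\beta_xq_x$ do not contain $t$, so they are inner faces, and they lie on opposite sides of the segment $\alpha_x\beta_x$. By Lemma~\ref{le:numbering}, the common abscissa of $p_x$ and $q_x$ is strictly between those of $\alpha_x$ and $\beta_x$. Therefore the vertical segment $p_xq_x$ crosses $\alpha_x\beta_x$, and the two faces form a strictly convex quadrilateral $Q_x$. These quadrilaterals have pairwise disjoint interiors.

Let $m_x$ be the slope of $\alpha_x\beta_x$, and let $\varepsilon>0$. For all crossings $x$ simultaneously, move $p_x$ horizontally by
\[
\delta_x=-\varepsilon^2\, m_x\,\bigl(h(p_x)-h(q_x)\bigr).
\]
No segment $\alpha_{x'}\beta_{x'}$ moves, because the half ending at $p_x$ carries no crossing. If $\varepsilon$ is small enough, the drawing of $T$ stays planar, every $Q_x$ stays strictly convex, and $s$ stays to the left of every other vertex by at least $1/2$. Now multiply all ordinates by $\varepsilon$. The diagonals of $Q_x$ then have directions
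\[
(1,\ \varepsilon m_x)\qquad\text{and}\qquad \bigl(\delta_x,\ \varepsilon(h(p_x)-h(q_x))\bigr),
\]
whose scalar product is zero.

An edge of $G$ that owns no crossing is an edge of $T$, and we draw it as a segment. We draw the owner of $x$ as its two halves joined by the segment $p_xq_x$. Apart from edges of $T$, this uses one diagonal inside each $Q_x$. Hence the owner and the carrier of each crossing $x$ cross once, at a right angle, and there are no other crossings. Finally, the ordinates tend to zero with $\varepsilon$, so for small $\varepsilon$ the drawing lies in the required cone.
\end{proof}

\begin{theorem}\label{th:upper}
Every 2-planar graph $G$ has a simple 2-planar RAC drawing with at most two bends per edge. Given any simple 2-planar drawing $\Gamma$ of $G$, the RAC drawing can be chosen so that two edges cross only if they cross in $\Gamma$.
\end{theorem}

\begin{proof}
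A drawing $\Gamma$ exists by Property~\ref{pr:simple}. We may assume that $G$ is connected and has an edge. For each biconnected block of $G$, consider its simple drawings in which only crossing pairs of $\Gamma$ cross, and choose one with the fewest crossings. This drawing is reduced.

Place one vertex of $G$, and then add the blocks one at a time, so that each new block shares exactly one vertex $s$ with the part already drawn. Some small circular sector with apex $s$ meets the current drawing only in $s$. If the block is a bridge, draw it as a segment in this sector. Otherwise, draw it by Lemma~\ref{le:block} in a cone narrower than the sector, and move it into the sector by a similarity. This preserves right angles and creates no crossing between different blocks.
\end{proof}

\section{2-planarity and one-bend RAC drawings}\label{se:lower}

We now show that the second bend cannot be saved. A bounded triangular face of the planarization with two right angles needs a convex bend on its boundary, a fact used for edge counting in~\cite{AFKMT,ABFK}. For the five chords of a pentagon, this requirement uses up all available bends.

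Let $F$ be a closed topological disc in the plane, with points $v_0,\dots,v_4$ in this order on its boundary (indices are taken modulo $5$). A \emph{pentagram} in $F$ is a simple drawing of the five chords $v_{i-1}v_{i+1}$ whose interiors lie in the interior of $F$. Two chords cross exactly when they have no common endpoint.

\begin{lemma}\label{le:pentagram}
Let a pentagram in $F$ be a $1$-bend RAC drawing. Then its planarization contains a path $W$ from $v_1$ to $v_2$, with all inner points in the interior of $F$, such that
\[
\sum_c\,(\pi-\theta_c)\ \le\ -\frac{\pi}{2}.
\]
Here $c$ ranges over the crossings and bends on $W$, and $\theta_c$ is the angle of $W$ at $c$ on the side away from the boundary arc $v_1v_2$ of $F$.
\end{lemma}

\begin{proof}
Let $x_i$ be the crossing of $v_{i-1}v_{i+1}$ and $v_iv_{i+2}$. Since the two chords at $v_i$ do not cross, the chord $v_{i-1}v_{i+1}$ visits $v_{i-1},x_{i-1},x_i,v_{i+1}$ in this order. The pieces $v_ix_{i-1}$, $x_{i-1}x_i$, and $x_iv_i$ bound a face $\tau_i\subset F$, which we call a \emph{tip}. Each of the fifteen pieces lies on exactly one tip.

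The tip $\tau_i$ is a simple polygon. Its turns at $x_{i-1}$ and $x_i$ are $\pi/2$, and its turn at $v_i$ is less than $\pi$. Thus its boundary has a bend that is convex in $\tau_i$. There are five tips and at most five bends, and no bend lies on two tips. It follows that \emph{every} bend is convex in the tip on which it lies.

Let $W$ be the path $v_1,x_0,x_1,x_2,v_2$. The region between $W$ and the boundary arc $v_1v_2$ consists of $\tau_1$, $\tau_2$, and the face with corners $v_1,x_1,v_2$. It contains one of the four right angles at $x_0$, one at $x_2$, and three at $x_1$. Hence $\theta_{x_0}=\theta_{x_2}=3\pi/2$ and $\theta_{x_1}=\pi/2$, and the three crossings contribute $-\pi/2$ in total. Every piece of $W$ lies on $\tau_1$ or on $\tau_2$. So every bend $c$ on $W$ has $\theta_c>\pi$, and its contribution is negative.
\end{proof}

\noindent{\bfseries The frame.}
We construct a plane graph $H$ with pentagonal faces and a separating triangle. Start with a triangle $a_0a_1a_2$ and a hexagon $u_0u_1\dots u_5$ inside it. Add the edges $a_0u_5$, $a_1u_1$, and $a_2u_3$, which create the faces
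\[
F_0=a_0a_1u_1u_0u_5,\qquad F_1=a_1a_2u_3u_2u_1,\qquad F_2=a_2a_0u_5u_4u_3 .
\]
Next, delete one vertex from the dodecahedron. What remains has nine pentagonal faces and a face bounded by a $9$-cycle $w_0w_1\dots w_8$, where $w_0$, $w_3$, and $w_6$ have degree two. Place this graph inside the hexagon, with the $9$-cycle as its outer boundary. Add the edges $u_0w_0$, $u_0w_3$, $u_2w_4$, $u_3w_6$, and $u_4w_8$, which create the faces
\begin{gather*}
u_0w_0w_1w_2w_3,\qquad u_0u_1u_2w_4w_3,\qquad u_2u_3w_6w_5w_4,\\
u_3u_4w_8w_7w_6,\qquad u_4u_5u_0w_0w_8 .
\end{gather*}
Finally, glue two copies of the resulting disc along the triangle $a_0a_1a_2$. This is the graph $H$. It has $53$ vertices, $85$ edges, and $34$ pentagonal faces.

The faces of the dodecahedron that touch the $9$-cycle meet it in the paths $w_8w_0w_1$, $w_1w_2$, $w_2w_3w_4$, $w_4w_5$, $w_5w_6w_7$, and $w_7w_8$. Comparing these paths and the faces listed above, we see that any two faces of $H$ are disjoint or meet in a single vertex or a single edge. Hence $H$ is triconnected, and by Whitney's theorem it has the same facial cycles in every planar drawing. Moreover, two non-consecutive vertices of a face are non-adjacent and lie on no other common face.

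Let $H^+$ be the 2-plane graph obtained by drawing the five chords inside each face of $H$ as a pentagram on the sphere. It has $170$ chords and $255=5\cdot 53-10$ edges in total, so it is optimal.

\begin{lemma}\label{le:frame}
Consider a planar drawing of $H$ in the plane, with arbitrary arcs as edges. Then some bounded face does not admit a pentagram on its five vertices that is a $1$-bend RAC drawing.
\end{lemma}

\begin{proof}
The bounded side of the cycle $a_0a_1a_2$ is one of the two glued discs. Suppose that its faces $F_0$, $F_1$, and $F_2$ all contain such a pentagram. Apply Lemma~\ref{le:pentagram} to each $F_i$ with $v_1=a_i$ and $v_2=a_{i+1}$ (indices modulo $3$). The three paths lie in different faces, so together they form a simple polygon. The region between each path and its edge $a_ia_{i+1}$ is outside this polygon, because it is adjacent to the unbounded side of the cycle $a_0a_1a_2$. Therefore the angles $\theta_c$ of Lemma~\ref{le:pentagram} are interior angles.

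The turns at the inner corners of the three paths add up to at most $-3\pi/2$, and the turns at $a_0$, $a_1$, and $a_2$ add up to less than $3\pi$. The total is less than $3\pi/2$, whereas it must be $2\pi$.
\end{proof}

Lemma~\ref{le:frame} immediately gives the following.

\begin{theorem}\label{th:optimal}
The optimal 2-plane graph $H^+$ has no $1$-bend RAC drawing that is homeomorphic on the sphere to its given drawing.
\end{theorem}

To remove the assumption on the topology, we protect the edges of $H$ by many parallel paths, a standard device for $k$-planar drawings (see, e.g.,~\cite{UW}).

\begin{theorem}\label{th:lower}
For every $k\ge 2$, there is a 2-planar graph $G_k$ that has no simple $k$-planar $1$-bend RAC drawing. The graph $G_2$ has no 2-planar $1$-bend RAC drawing, simple or not.
\end{theorem}

\begin{proof}
Obtain $G_k$ from $H^+$ by replacing each edge of $H$ with $340k+1$ internally disjoint paths of length two, and keeping the chords. The paths can be drawn along the edge that they replace, so $G_k$ is 2-planar.

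Suppose that $G_k$ has a $k$-planar $1$-bend RAC drawing. We select one path for each edge of $H$ in turn. The chords cross at most $170k$ paths, and the fewer than $85$ paths selected so far cross at most $2k$ paths each. Thus we can always select a path that crosses no chord and no previously selected path. Each selected path contains a simple arc between its ends, even if its two edges cross each other. These arcs form a planar drawing of $H$ that is crossed by no chord. Every chord therefore lies in the unique face of $H$ that contains both of its ends.

Consider the five chords in a bounded face. If the drawing of $G_k$ is simple, they form a pentagram. If $k=2$, the same is true without this assumption. Indeed, each chord must cross the two chords whose ends alternate with its own, so it crosses each of them exactly once and has no further crossing. In both cases every bounded face contains a pentagram that is a $1$-bend RAC drawing, contrary to Lemma~\ref{le:frame}.
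\end{proof}

\section{Open Problems}\label{se:open}

Theorems~\ref{th:upper} and~\ref{th:lower} determine the number of bends per edge needed for 2-planar RAC drawings. The following questions remain.

\begin{description}
\item[Problem 1.] Does every 1-gap-planar graph have a $2$-bend RAC drawing~\cite{gap}? Owners and carriers can still be defined, but an edge may carry many crossings, and then the second path in the proof of Lemma~\ref{le:detour} need not exist.

\item[Problem 2.] Is there a 2-planar graph with no $1$-bend RAC drawing at all? The proof of Theorem~\ref{th:lower} uses the bound on the crossings per edge to keep the chords inside the faces of the frame.

\item[Problem 3.] We have given no bound on the area of our drawings. Does every 2-planar graph have a 2-planar $2$-bend RAC drawing on a grid of polynomial size?
\end{description}

\end{document}
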